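\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ls}{\mathcal{L}_{2s}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A weighted fractional problem]{Existence and classification for a weighted fractional Lane--Emden--Fowler problem in the half space and in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $(-\Delta)^su=x_n^\alpha u^{-\gamma}$ in the half space with the Dirichlet condition. Guo and Zhang treated $\gamma>0$. We find the exact range of $\alpha$ for which a solution exists whenever the power $-\gamma$ is below the Sobolev exponent. For all $\gamma>-1$ the solutions are one-dimensional and form a one-parameter family, and the threshold $-1$ is optimal. For $\gamma>-1$ we also classify the solutions in an arbitrary open set with a general weight, even without continuity at the boundary, and we give a sharp existence criterion in every open cone.
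\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Background}
Let $0<s<1$, $n\ge1$ and $\alpha,\gamma\in\R$. This paper is about the problem
\begin{equation}\label{main}
\begin{cases}
(-\Delta)^su=x_n^\alpha u^{-\gamma},\quad u>0&\text{in }\Rp=\{x_n>0\},\\
u=0&\text{in }\R^n\setminus\Rp,
\end{cases}
\end{equation}
and about its general form
\begin{equation}\label{gen}
\begin{cases}
(-\Delta)^su=m(x)u^{-\gamma},\quad u>0&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is any nonempty open set, and $m\ge0$, $m\not\equiv0$, is locally H\"older continuous in $\Omega$. We abbreviate
\[
Lu(x)=(-\Delta)^su(x)=PV\!\int_{\R^n}(u(x)-u(y))k(x,y)\,dy,\qquad k(x,y)=\frac{C_{n,s}}{|x-y|^{n+2s}},
\]
with $C_{n,s}$ chosen so that the symbol is $|\xi|^{2s}$. Let $\Ls=L^1((1+|x|)^{-n-2s}dx)$. A function is \emph{regular} in $\Omega$ if near each point of $\Omega$ it is $C^{2s+\varepsilon}$ for some $\varepsilon>0$. Put
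\begin{align*}
\X(\Omega)&=\{u\in\Ls:\ u\ge0,\ u\text{ is regular in }\Omega,\ u=0\text{ outside }\Omega\},\\
\Hc(\Omega)&=\{h\in\X(\Omega):\ Lh=0\text{ in }\Omega\}.
\end{align*}
A \emph{generalized solution} is a function $u\in\X(\Omega)$ satisfying \eqref{gen}. A \emph{solution} is a generalized solution that is continuous on $\R^n$. A \emph{supersolution} is a function $v\in\X(\Omega)$ with $v>0$ and $Lv\ge mv^{-\gamma}$ in $\Omega$. Solutions of \eqref{main} are smooth in $\Rp$, so our notion agrees with that of \cite{GZ}.

Montoro, Muglia and Sciunzi \cite{MMS,MMS1} classified the solutions of $-\Delta u=u^{-\gamma}$ in the half space. After work of Guo and Wu \cite{GW} on $\alpha=0$, Guo and Zhang \cite{GZ} settled \eqref{main} for $\gamma>0$. They proved that it is solvable exactly when $-2s<\alpha<(\gamma-1)s$, and that the solutions form a family $U_K(x_n)$ indexed by $K=\lim_{t\to\infty}t^{-s}U_K(t)\ge0$. More recently, Guo, Li and Zhang \cite{GLZ} obtained the analogous theorem for the Laplacian in Lipschitz epigraphical cones, with $\gamma>0$ and a weight between two positive constants.

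For sublinear powers, $-1<\gamma<0$, the basic results are due to Brezis and Kamin \cite{BK}. Verbitsky \cite{V} proved existence criteria and uniqueness for the associated integral equation in, among other domains, the half space and bounded uniform domains. Pointwise bounds for powers of either sign are in \cite{GV}.

For superlinear powers, $\gamma<-1$, Liouville theorems with $\alpha=0$ can be found in \cite{QX,CLL}, and weighted ones in Dai and Qin \cite{DQ}. Musina and Nazarov \cite{MN} constructed finite energy solutions for the single value of $\alpha$ that makes \eqref{main} conformally invariant.

Our aim is to remove from the theorem of \cite{GZ} the sign condition on $\gamma$ and, for $\gamma>-1$, the special form of the domain and the weight.

\subsection{Main contributions}
Throughout the paper,
\[
\beta=\frac{\alpha+2s}{1+\gamma}\quad(\gamma\ne-1),\qquad
p_S=\frac{n+2s}{n-2s}\ \text{ if }n>2s,\qquad p_S=\infty\ \text{ if }n\le2s.
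\]
We begin with existence and non-existence.

\begin{theorem}\label{T1}
\begin{enumerate}
\item If $\gamma>-1$, then \eqref{main} has a solution if and only if $0<\beta<s$, that is, $-2s<\alpha<(\gamma-1)s$.
\item If $\gamma=-1$, then \eqref{main} has no solution.
\item If $-p_S<\gamma<-1$, then \eqref{main} has a solution if and only if $\beta\in[s-\frac n2,s)\cup(0,s)$. For $n\ge2s$ this condition reads
\[
(\gamma-1)s<\alpha\le-\frac{n+2s+\gamma(n-2s)}2 .
\]
\item If $\gamma\le-p_S$, then a solution exists when $0<\beta<s$, and none exists unless $s-\frac n2<\beta<s$. In particular, the criterion in \textup{(3)} fails for every such $\gamma$.
\end{enumerate}
\end{theorem}

The next theorem describes the solutions in the half space.

\begin{theorem}\label{T2}
\begin{enumerate}
\item Let $\gamma>-1$ and $0<\beta<s$. For each $K\ge0$ there is exactly one solution $U_K(x_n)$ of \eqref{main} with $t^{-s}U_K(t)\to K$ as $t\to\infty$, and there are no other solutions. The function $U_0$ is a multiple of $t^\beta$, and $U_K(t)$ lies between
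\[
U_0(t)+Kt^s\qquad\text{and}\qquad\big(U_0(t)^{1+\gamma}+(Kt^s)^{1+\gamma}\big)^{\frac1{1+\gamma}}.
\]
Moreover, $t^{-\beta}U_K(t)$ is nondecreasing and $t^{-s}U_K(t)$ is nonincreasing.
\item Let $\gamma>-1$. Generalized solutions of \eqref{main} exist if and only if $s-1<\beta<s$. They are then in bijection with the pairs $(K,\omega)$, where $K\ge0$ and $\omega\ge0$ is a measure on $\partial\Rp$ with $\int(1+|z|)^{-n}d\omega<\infty$.
\item Let $n\ge2$, $-\frac{1+s}{1-s}<\gamma<-1$ and $s-1\le\beta<\min\{0,s-\frac12\}$. Then \eqref{main} has solutions, and none of them depends on $x_n$ only.
\end{enumerate}
\end{theorem}

Parts (1) and (2) come from a classification that needs no assumption on $\Omega$.

\begin{theorem}\label{T3}
Let $\gamma>-1$, and assume that \eqref{gen} has a supersolution.
\begin{enumerate}
\item For each $h\in\Hc(\Omega)$ there is exactly one generalized solution $u_h$ whose greatest minorant in $\Hc(\Omega)$ is $h$. Every generalized solution is of this form, and $h\mapsto u_h$ preserves order.
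\item $u_h$ lies between $u_0+h$ and $(u_0^{1+\gamma}+h^{1+\gamma})^{1/(1+\gamma)}$.
\item The set of solutions of \eqref{gen} is empty, or $\{u_0\}$, or $\{u_{KM}:K\ge0\}$ for one positive function $M\in\Hc(\Omega)$.
\end{enumerate}
\end{theorem}

Finally, let $\Omega\ne\R^n$ be an open cone with vertex $0$. By Ba\~nuelos and Bogdan \cite[Theorem 3.2]{BB}, there is a locally bounded function $M\in\Hc(\Omega)$, positive in $\Omega$ and homogeneous of some degree $\lambda\in[0,2s)$, which has the mean value property on every bounded open subset of $\Omega$. For the half space, $M=(x_n)_+^s$. We write $d(x)=\dist(x,\partial\Omega)$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

\begin{theorem}\label{T4}
Let $\gamma>-1$, let $\Omega\neq\R^n$ be an open cone, and let $m(tx)\asymp t^\alpha m(x)$ for $t>0$, $x\in\Omega$.
\begin{enumerate}
\item Problem \eqref{gen} has a solution if and only if $0<\beta<\lambda$ and
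\begin{equation}\label{barrier}
\text{some bounded }\zeta\in\X(\Omega)\cap C(\R^n)\text{ satisfies }L\zeta\ge m\mathbf 1_{B_1}\text{ in }\Omega.
\end{equation}
\item Suppose that $m\asymp d^\alpha$ and that $|B_t(\xi)\setminus\Omega|\ge ct^n$ for all $\xi\in\partial\Omega$, $t>0$, as holds for Lipschitz cones. Then a solution exists if and only if $-2s<\alpha<(1+\gamma)\lambda-2s$.
\item If a solution exists, then the solutions are exactly the $u_{KM}$, $K\ge0$, and $t^{-\lambda}u_{KM}(tx)\to KM(x)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Two questions are left open. We do not classify the solutions for $\gamma<-1$. Also, Theorem \ref{T1} does not decide existence when $\gamma\le-p_S$ and $s-\frac n2<\beta\le0$. This region contains the supercritical Lane--Emden problem ($\alpha=0$) with no boundedness assumption, which to our knowledge is unsolved even for the Laplacian; see \cite{DSS}.

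\subsection{Key idea}
For $\gamma>-1$ we show that a solution is determined by its greatest $s$-harmonic minorant. For $\gamma<0$ this rests on a concavity inequality in the spirit of \cite{BK,GV}. The boundary Harnack principle of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} then leaves at most one parameter. Harmonic replacement and a boundary Harnack principle also appear in \cite{GLZ}, but we need neither growth estimates nor a reduction of oscillation.

For $\gamma<-1$, non-existence for $\beta<s-\frac n2$ follows the method of scaling spheres of \cite{DQ}, carried out with pointwise arguments as in \cite{CLL,CLZ}. The main point is existence for $s-\frac n2\le\beta\le0$, where no power of $x_n$ is a solution. Here we use the blow-up method of Gidas and Spruck \cite{GS} in the contrapositive. We design a problem in a ball that has no solution. If \eqref{main} had no solution either, then the problem in the ball would satisfy a priori bounds, and degree theory would solve it.

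\section{Preliminaries}
\subsection{Known linear results}
We use the following facts. The letters $c,C$ denote positive constants.

\smallskip\noindent\textbf{(L1) Interior estimates} \cite{RS}. Let $Lu_j=f_j$ in an open set $D$, and let $|u_j|\le g\in\Ls$ with $g$ locally bounded in $D$. If the $f_j$ are locally uniformly bounded, then the $u_j$ are locally uniformly H\"older. If the $f_j$ are locally uniformly H\"older, then the $u_j$ are locally bounded in some $C^{2s+\varepsilon}$. When $u_j$ converges almost everywhere, one can then pass to the limit in the equation by dominated convergence.

\smallskip\noindent\textbf{(L2) Representation} \cite{BKK,RS}. For a bounded open set $D$, let $G_D$ be the Green operator. Let $H_Dw$ be the integral of $w$ against the $s$-harmonic measure of $D$, with $H_Dw=w$ outside $D$. If $w\in\Ls$ is continuous near $\overline D$, regular in $D$, and $Lw\ge0$ in $D$, then
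\[
w=H_Dw+G_D(Lw)\quad\text{in }D.
\]
If $D$ is smooth, then $H_Dw$ is continuous near $\overline D$, and $G_D:L^\infty(D)\to C^s(\R^n)$ is bounded. The mean value property of $M$ in a cone means that $M=H_DM$.

\smallskip\noindent\textbf{(L3) Boundary Harnack principle} \cite[Theorem 1]{BKK}. Let $\Omega$ be any open set, $D=\Omega\cap B_R$ and $v,w\in\X(\Omega)$. Then
\[
H_Dw(x)\,H_Dv(y)\le C(n,s)\,H_Dw(y)\,H_Dv(x)\qquad\text{for }x,y\in\Omega\cap B_{R/2}.
\]
Fixing $y$, we see that if $\Omega$ is unbounded and $v>0$ in $\Omega$, then
\begin{equation}\label{bhp}
w=H_Dw\ \text{ and }\ v\ge H_Dv\quad\Longrightarrow\quad w\le Cv\ \text{ in }B_{R/2}\text{ for some }C.
\end{equation}

\noindent\textbf{(L4) Explicit functions.} $L(1-|x|^2)_+^s$ is a positive constant in $B_1$. The function $(x_n)_+^b$ lies in $\Ls$ exactly when $-1<b<2s$, and then, in $\Rp$,
\[
L(x_n)_+^b=\Lambda_bx_n^{b-2s},\qquad \Lambda_b=C_{1,s}\int_0^1\frac{(\tau^s-\tau^b)(1-\tau^{s-b-1})}{(1-\tau)^{1+2s}}\,d\tau .
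\]
This is \cite[Lemma 9.2.2]{CLM} for $b>0$, and both sides are analytic in $b$. Thus $\Lambda_b>0$ if and only if $s-1<b<s$.

\smallskip\noindent\textbf{(L5) Picone's inequality} (see \cite{FS}). Let $u\in\X(\Omega)$ be positive in $\Omega$, and let $Lu\ge Vu$ there. Then $\int V\varphi^2\le\int\varphi L\varphi$ for all $\varphi\in C_c^\infty(\Omega)$. If $\Omega=\Rp$, rescaling a fixed $\varphi$ gives
\begin{equation}\label{picone}
\inf_{B_{t/2}(te_n)}V\le Ct^{-2s}\qquad\text{for all }t>0.
\end{equation}

\subsection{A concavity lemma}
\begin{lemma}\label{concave}
\begin{enumerate}
\item Let $\Psi\ge0$ be continuous and concave on $[0,\infty)^2$ and smooth in the interior. Let $0\le u,v\in\Ls$ be positive and regular in $\Omega$. Then
\[
L\Psi(u,v)\ge\partial_1\Psi(u,v)Lu+\partial_2\Psi(u,v)Lv\quad\text{in }\Omega.
\]
The reverse inequality holds if $\Psi$ is instead convex and $1$-homogeneous.
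\item Let $\psi\ge0$ be continuous and concave on $[0,\infty)$, smooth on $(0,\infty)$, with $\psi(0)=0$. If $u\in\X(\Omega)$ is positive in $\Omega$, then
\[
L\psi(u)\ge\psi'(u)Lu+\big(\psi(u)-u\psi'(u)\big)\int_{\R^n\setminus\Omega}k(\cdot,y)\,dy\quad\text{in }\Omega.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
With $z=(u,v)$, integrate $\Psi(z(x))-\Psi(z(y))-\nabla\Psi(z(x))\cdot(z(x)-z(y))\ge0$ against $k(x,y)\,dy$. In (2), the corresponding integrand equals $\psi(u(x))-u(x)\psi'(u(x))\geq 0$ for $y\notin\Omega$.
\end{proof}

\subsection{The harmonic part}
Fix smooth bounded open sets $D_j\Subset D_{j+1}$ with union $\Omega$, and write $H_j=H_{D_j}$. Let $u\in\X(\Omega)$ with $Lu\ge0$ in $\Omega$. By (L2), $0\le H_{j+1}u\le H_ju\le u$. By (L1),
\[
h[u]:=\lim_{j\to\infty}H_ju\in\Hc(\Omega).
\]
The map $u\mapsto h[u]$ is additive, positively homogeneous and monotone, and it fixes each element of $\Hc(\Omega)$. Hence $h[u]$ is the greatest minorant of $u$ in $\Hc(\Omega)$, and $h[u-h[u]]=0$. Note also that $u>0$ in $\Omega$ unless $u\equiv0$, since otherwise $Lu<0$ at a zero of $u$.

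\begin{lemma}[Maximum principle]\label{mp}
Let $u\in\X(\Omega)$ with $Lu\ge0$ in $\Omega$. Let $w\in\Ls$ be regular in $\Omega$, with $w\le u-h[u]$ in $\R^n$ and $Lw\le0$ in $\Omega\cap\{w>0\}$. Then $w\le0$.
\end{lemma}
\begin{proof}
The function $\tilde w=w-(H_ju-h[u])$ is continuous on $\overline{D_j}$ and nonpositive outside $D_j$. At a positive maximum of $\tilde w$ we would have $w>0$ and $Lw=L\tilde w>0$. Hence $w\le H_ju-h[u]$, which tends to $0$.
\end{proof}

\subsection{Construction from a supersolution}
For $\gamma>-1$ put
\[
\gamma_+=\max\{\gamma,0\},\qquad r=\min\{1,1+\gamma\},\qquad\Phi(a,b)=(a^r+b^r)^{1/r}.
\]

\begin{lemma}\label{construct}
Let $\gamma>-1$, let \eqref{gen} have a supersolution, and let $h\in\Hc(\Omega)$. Then there is a generalized solution $u$ such that $h\le u\le\Phi(v,h)$ for every supersolution $v$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Put $h_j=h+1/j$. Since $-\gamma<1$, for large $A$ the compact map $u\mapsto h_j+G_{D_j}(mu^{-\gamma})$ sends $\{u\in C(\overline{D_j}):1/j\le u\le A\}$ into itself. Schauder's theorem gives $u^j\ge h_j$ with $Lu^j=m(u^j)^{-\gamma}$ in $D_j$ and $u^j=h_j$ outside $D_j$.

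\emph{Step 2.} We record a comparison principle. Let $a\ge0$ and $b>0$ belong to $\Ls$ and be continuous on $\overline{D_j}$, with $a\le b$ outside $D_j$. Suppose that in $D_j\cap\{a>0\}$ both are regular, $La\le ma^{-\gamma}$ and $Lb\ge mb^{-\gamma}$. Then $a\le b$. Otherwise $t=\max a/b>1$ is attained at a point of $D_j$, and at that point
\[
0>L(tb-a)\ge mb^{-\gamma}(t-t^{-\gamma})\ge0.
\]

\emph{Step 3.} Let $v$ be a supersolution and $b=\Phi(v,h_j)$. By Lemma \ref{concave}, $Lb\ge(b/v)^{1-r}mv^{-\gamma}\ge mb^{-\gamma}$. So $u^j\le\Phi(v,h_j)$.

Next, take a ball $B\Subset\Omega$ with $\inf_Bm>0$. Let $\varphi$ be a positive first Dirichlet eigenfunction of $L$ in $B$, extended by zero. Since $1+\gamma>0$, we may scale $\varphi$ so that $L\varphi\le m\varphi^{-\gamma}$ in $B$. Then $u^j\ge\varphi$ for large $j$. For any ball $B'\Subset\Omega$ of smaller radius than $B$, it follows that $u^j\ge H_{B'}u^j\ge H_{B'}\varphi>0$ in $B'$ for large $j$.

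Thus the $u^j$ are locally bounded above and away from zero in $\Omega$, and they are dominated by $\Phi(v,h+1)\in\Ls$. By (L1), a subsequence converges to a generalized solution with the stated bounds.
\end{proof}

\begin{lemma}[The minimal solution]\label{minimal}
Let $\gamma>-1$ and let \eqref{gen} have a supersolution. Then there is a generalized solution $u_0$ lying below every supersolution, and $h[u_0]=0$. If some supersolution is continuous on $\R^n$, then so is $u_0$.
\end{lemma}
\begin{proof}
Lemma \ref{construct} with $h=0$ gives $u_0$, and the last assertion follows from minimality. Let $g=h[u_0]$ and $v=\frac12g+2^{\gamma_+}(u_0-g)$. Then $Lv=2^{\gamma_+}mu_0^{-\gamma}$ and $v\ge u_0/2$, while $v\le u_0$ if $\gamma<0$. So $v$ is a supersolution, and $u_0\le v$. Taking harmonic parts gives $g\le g/2$.
\end{proof}

\section{Existence and non-existence}
In the first two subsections, $p=-\gamma>1$ and
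\[
\theta=\alpha+\frac{n+2s-p(n-2s)}2=(p-1)\Big(s-\frac n2-\beta\Big).
\]
Note that $\beta\le0$ now means $\alpha\ge-2s$.

\subsection{Non-existence for superlinear powers}
\begin{lemma}\label{large}
If $p>1$ and $\beta\ge s$, then \eqref{main} has no solution.
\end{lemma}
\begin{proof}
The Green function of $\Rp$ is a constant multiple of
\[
|x-y|^{2s-n}\int_0^{4x_ny_n/|x-y|^2}b^{s-1}(1+b)^{-n/2}\,db
\]
(see \cite{CLM}). For $|y|>2|x|$ the upper limit is at most $8$, so the Green function is at least $cx_n^sy_n^s|y|^{-n}$. By (L2) and exhaustion, a solution satisfies
\[
u(x)\ge cx_n^s\int_{\Rp\cap\{|y|>2|x|\}}y_n^{s+\alpha}|y|^{-n}u(y)^p\,dy .
\]
Hence $u\ge cx_n^s$ in $B_1\cap\Rp$. We insert this in the integral. Since $s+\alpha+sp=(p-1)(s-\beta)\le0$, we get $u\ge cx_n^s\log\frac1{2|x|}$ for $|x|<\frac12$. So $x_n^\alpha u^{p-1}\ge ct^{-2s}|\log t|^{p-1}$ in $B_{t/2}(te_n)$ for small $t$. This contradicts \eqref{picone}.
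\end{proof}

For a ball $B_R(z)$ let
\[
x^*=z+\frac{R^2(x-z)}{|x-z|^2},\qquad u_R(x)=\Big(\frac R{|x-z|}\Big)^{n-2s}u(x^*).
\]
The Kelvin transform $u\mapsto u_R$ preserves $\Ls$, and $Lu_R(x)=(R/|x-z|)^{n+2s}(Lu)(x^*)$; see \cite{BZ,CLM}.

\begin{lemma}[Moving spheres]\label{spheres}
Let $p>1$ and let $u$ be a solution of \eqref{gen} in $\Rp$, where $m>0$ and $x_n^{2s}m$ is bounded on bounded sets. Let $z_n\le0$. Assume that, in $\Rp$, the function $|x-z|^{\theta-\alpha}m(x)$ is nondecreasing along rays from $z$, and strictly increasing if $z_n=0$. Then $|x-z|^{\frac n2-s}u(x)$ is nondecreasing along these rays.
\end{lemma}
\begin{proof}
For $R>|z_n|$ put $B=B_R(z)$, $\Sigma_R=B\cap\Rp$ and $w=w_R=u_R-u$. The conclusion says that $w_R\ge0$ in $\Sigma_R$ for all such $R$.

\emph{Step 1.} By the hypothesis on $m$, in $\Sigma_R$ we have
\begin{equation}\label{kelvin}
Lw=\Big(\frac{|x^*-z|}{|x-z|}\Big)^{\theta-\alpha}m(x^*)u_R^p-mu^p\ge m(u_R^p-u^p)\ge pmu^{p-1}w,
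\end{equation}
and the first inequality is strict if $z_n=0$. Also $w(y^*)=-(|y-z|/R)^{n-2s}w(y)$. Changing variables outside $B$, we find for $x\in\Sigma_R$
\begin{equation}\label{fold}
Lw(x)=PV\!\int_B(w(x)-w(y))(k-k^*)\,dy+w(x)\Big(\int_Bk^*\,dy+\int_{\R^n\setminus B}k\,dy\Big),
\end{equation}
where $k=k(x,y)$ and
\[
k^*=C_{n,s}\Big(|x-y|^2+R^{-2}(R^2-|x-z|^2)(R^2-|y-z|^2)\Big)^{-\frac{n+2s}2}<k .
\]

\emph{Step 2.} We have $w\ge0$ in $B\setminus\Sigma_R$ and $\liminf w\ge0$ at $\partial\Sigma_R$. So if $w$ is negative somewhere in $B$, its minimum over $B$ is attained at some $x\in\Sigma_R$. Let $\delta=\dist(x,\partial\Sigma_R)$. By \eqref{fold} and the convexity of $\Sigma_R$,
\[
Lw(x)\le w(x)\int_{\R^n\setminus\Sigma_R}k\,dy\le c\,w(x)\delta^{-2s}.
\]
With \eqref{kelvin} this gives $pm(x)u(x)^{p-1}\ge c\delta^{-2s}\ge cx_n^{-2s}$. Let $R\le R_1$. Since $u$ is continuous and vanishes on $\partial\Rp$, we first get $x_n\ge c(R_1)$. Then $m(x)u(x)^{p-1}\le C(R_1)$, and therefore
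\begin{equation}\label{away}
\delta\ge c(R_1)>0.
\end{equation}

\emph{Step 3.} As $\delta\le R-|z_n|$, \eqref{away} shows that $w_R\ge0$ in $\Sigma_R$ for $R$ near $|z_n|$. Suppose that this fails for some $R$, and let $R_0>|z_n|$ be the infimum of such $R$. By continuity $w_{R_0}\ge0$ in $\Sigma_{R_0}$. By \eqref{away}, negative minimum points accumulate at a point $x\in\Sigma_{R_0}$ with $w_{R_0}(x)=0$.

Now \eqref{kelvin} gives $Lw_{R_0}(x)\ge0$, strictly if $z_n=0$. On the other hand, \eqref{fold} gives $Lw_{R_0}(x)\le0$. This is strict if $z_n<0$, because then $w_{R_0}(y)>0$ for all $y$ near $z$ with $y^*\in\Rp$. In both cases we have a contradiction.
\end{proof}

\begin{lemma}\label{small}
Let $p>1$.
\begin{enumerate}
\item If $\alpha\ge-2s$, $\sigma\ge0$ and $\theta+\sigma>0$, then \eqref{gen} has no solution for $\Omega=\Rp$ and $m=|x|^\sigma x_n^\alpha$.
\item If $p\ge p_S$ and $\theta=0$, then \eqref{main} has no solution.
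\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lemma \ref{spheres} with $z=0$ gives $u\ge ct^{s-n/2}$ in $B_{t/2}(te_n)$ for $t\ge1$. There $mu^{p-1}\ge ct^{\sigma+\theta-2s}$, which contradicts \eqref{picone} as $t\to\infty$.

(2) Here $\alpha\ge0$. If $z_n<0$, then $x_n/|x-z|$ increases along rays from $z$, so Lemma \ref{spheres} applies. Given a unit vector $e$ with $e\cdot e_n>0$, take $z=e_n-Re$ and let $R\to\infty$. This gives $u(e_n+te)\ge u(e_n)$ for $t>0$. Thus $u\ge u(e_n)$ in $\{x_n>1\}$, again contradicting \eqref{picone}.
\end{proof}

\subsection{Existence for superlinear powers}
We need two more known results.

\smallskip\noindent\textbf{(N1)} If $n\ge2s$ and $1<p<p_S$, then $Lv=v^p$ has no bounded positive solution in $\R^n$.

For $n>2s$, such a $v$ would be a nonnegative constant plus the Riesz potential of $v^p$. The constant is zero because the potential is finite, so the Liouville theorem of \cite{Li} applies; see also \cite{CLL}. For $n=2s=1$, use (L5) with logarithmic cut-off functions, which equal $1$ on $[-1,1]$ and have arbitrarily small energy.

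\smallskip\noindent\textbf{(N2)} \cite{dFLN} Let $T$ be a completely continuous map of a closed convex cone $P$ of a Banach space into itself. Let $0\ne\varphi\in P$ and $0<R_1<R_2$. Suppose that $u\ne tTu$ for $\|u\|=R_1$, $0\le t\le1$, and that $u\ne Tu+\tau\varphi$ for $\|u\|=R_2$, $\tau\ge0$. Then $T$ has a nonzero fixed point.

\begin{lemma}\label{exist}
If $1<p<p_S$ and $s-\frac n2\le\beta\le0$, then \eqref{main} has a solution.
\end{lemma}
\begin{proof}
The hypotheses give $n\ge2s$, $\alpha\ge-2s$ and $\sigma:=-2\theta\ge0$. Put
\[
\rho(x)=\tfrac12(1-|x|^2)_+,\qquad W(x)=|x-e_n|^\sigma\Big(1+\frac{|x-e_n|}{|x-e_n|+|x+e_n|}\Big),
\]
and consider the auxiliary problem
\begin{equation}\label{ball}
Lu=W\rho^\alpha u^p,\quad u>0\quad\text{in }B_1,\qquad u=0\quad\text{outside }B_1 .
\end{equation}

\emph{Step 1: \eqref{ball} has no solution.} Let $J(y)=2|y+e_n|^{-2}$. The inversion $x=-e_n+J(y)(y+e_n)$ maps $\Rp$ onto $B_1$, and
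\[
\rho(x)=Jy_n,\qquad|x+e_n|^2=2J,\qquad|x-e_n|=|y|\,|x+e_n|.
\]
If $u$ solves \eqref{ball}, then $\tilde u(y)=J^{\frac n2-s}u(x)$ is a solution of \eqref{gen} in $\Rp$ with
\[
m(y)=J^\theta W(x)y_n^\alpha=2^{-\theta}|y|^{-2\theta}\Big(1+\frac{|y|}{1+|y|}\Big)y_n^\alpha .
\]
As $\theta\le0$, Lemma \ref{spheres} applies with $z=0$. So the positive function $|y|^{\frac n2-s}\tilde u(y)=(|y|J)^{\frac n2-s}u(x)$ is nondecreasing along rays. This is impossible, since it tends to $0$ as $|y|\to\infty$.

From now on we assume that \eqref{main} has no solution, and we construct a solution of \eqref{ball}.

\emph{Step 2: the fixed point setting.} Fix $0<\mu<\nu<\min\{s,p\mu\}$. Lemma \ref{concave}(2), applied to $\rho^s$, and (L4) give
\begin{equation}\label{rho}
L\rho^b\ge c_b\,\rho^{b-2s}\quad\text{in }B_1,\qquad0<b<s.
\end{equation}
Let $E$ be the space of functions $\rho^\mu f$ with $f\in C(\overline{B_1})$ and $f=0$ on $\partial B_1$, normed by $\max|f|$. Let $P$ be its cone of nonnegative functions, and put $Tu=G_{B_1}(W\rho^\alpha u^p)$. We have $W\rho^{\alpha+p\mu}\le C\rho^{\nu-2s}$. Hence \eqref{rho} and (L2) give
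\[
|Tu-Tv|\le C(\|u\|+\|v\|)^{p-1}\|u-v\|\,\rho^\nu\qquad\text{for }u,v\in P.
\]
Since $\nu>\mu$, this and (L1) show that $T:P\to P$ is completely continuous. Also $\|Tu\|\le C\|u\|^p$, so the first condition of (N2) holds for small $R_1$. It remains to bound in $E$ all $u\in P$ with
\begin{equation}\label{homotopy}
u=Tu+\tau\rho^s\quad\text{for some }\tau\ge0 .
\end{equation}
Such a $u$ satisfies $Lu=W\rho^\alpha u^p+c_0\tau$ in $B_1$, with $c_0>0$ constant, and $u\ge\tau\rho^s$. By (L5) with a fixed test function, $\tau\le C$.

\emph{Step 3: the blow-up scale.} Suppose that $(u_j,\tau_j)$ satisfy \eqref{homotopy} and $N_j=\|u_j\|\to\infty$. Choose $x_j\in B_1$ with $A_j:=u_j(x_j)=N_j\rho_j^\mu$, where $\rho_j=\rho(x_j)$. The function $N_j\rho^\mu$ touches $u_j$ from above at $x_j$. So, by \eqref{rho},
\[
W(x_j)\rho_j^\alpha A_j^p+c_0\tau_j=Lu_j(x_j)\ge c_\mu A_j\rho_j^{-2s}.
\]
Since $A_j\rho_j^{-2s}\ge N_j\to\infty$, the term $c_0\tau_j$ can be absorbed. Define $\ell_j$ by $\ell_j^{-2s}=W(x_j)\rho_j^\alpha A_j^{p-1}$. Then
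\begin{equation}\label{scale}
\ell_j\le C\rho_j\le C|x_j-e_n|.
\end{equation}
Moreover $\ell_j\to0$. Indeed, along any subsequence with $\rho_j\ge c$ we have $W(x_j)\rho_j^\alpha\ge c'$ and $A_j\to\infty$.

Put
\[
v_j(y)=\frac{u_j(x_j+\ell_jy)}{A_j},\qquad W_j(y)=\frac{W(x_j+\ell_jy)}{W(x_j)},\qquad y_j=\frac{e_n-x_j}{\ell_j},
\]
\[
g_j(y)=\frac{\rho(x_j+\ell_jy)}{\rho_j}=\Big(1-\frac{\ell_j}{\rho_j}\big(x_j\cdot y+\tfrac12\ell_j|y|^2\big)\Big)_+ .
\]
Then $v_j(0)=1$ and $0\le v_j\le g_j^\mu\le(1+C|y|)^\mu\in\Ls$. In $\{g_j>0\}$,
\[
Lv_j=W_jg_j^\alpha v_j^p+\varepsilon_j,\qquad\varepsilon_j=c_0\tau_j\ell_j^{2s}/A_j\le C/N_j .
\]
Also $|y_j|\ge\rho_j/\ell_j\ge c$ by \eqref{scale}, and $W_j(y)=(1+o(1))\,|y-y_j|^\sigma/|y_j|^\sigma$ locally uniformly.

\emph{Step 4: the limit.} Along a subsequence, $x_j\to\xi$ and $\ell_j/\rho_j\to\delta\in[0,\infty)$, and either $|y_j|\to\infty$ or $y_j\to y_0\ne0$. Then $g_j\to g=(1-\delta\,\xi\cdot y)_+$. Likewise $W_j\to W_\infty$, where $W_\infty=1$ or $W_\infty=|y-y_0|^\sigma/|y_0|^\sigma$ respectively. By (L1), a further subsequence of $v_j$ converges pointwise to a function $v$ with
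\[
v(0)=1,\qquad0\le v\le g^\mu,\qquad Lv=W_\infty g^\alpha v^p\quad\text{in }\{g>0\}.
\]
In particular, $v$ is continuous on $\R^n$ and positive in $\{g>0\}$.

If $\delta=0$, then $|y_j|\to\infty$ and $g=W_\infty=1$. This contradicts (N1).

If $\delta>0$, then $\rho_j\to0$, so $|\xi|=1$ and $\{g>0\}$ is a half space. In the case $y_j\to y_0$, the point $y_0$ lies on its boundary, because $x_j\cdot y_j+\frac12\ell_j|y_j|^2=\rho_j/\ell_j$. After a rigid motion, a multiple of $v$ is therefore a solution of \eqref{gen} in $\Rp$, either with $m=x_n^\alpha$, or with $m=|x|^\sigma x_n^\alpha$ and $\sigma>0$. The first case contradicts our assumption. The second contradicts Lemma \ref{small}(1), since $\theta+\sigma=\sigma/2>0$.

So the solutions of \eqref{homotopy} are bounded in $E$. By (N2), $T$ has a nonzero fixed point. It solves \eqref{ball}, contrary to Step 1.
\end{proof}

\subsection{The criterion in the half space}
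\begin{proof}[Proof of Theorem \ref{T1}]
By (L4), if $\gamma\ne-1$ and $s-1<\beta<s$, then
\begin{equation}\label{U0}
U_0=\Lambda_\beta^{-1/(1+\gamma)}(x_n)_+^\beta
\end{equation}
is a generalized solution. It is a solution if and only if $\beta>0$.

(1) Suppose that a generalized solution exists. Tangential translations and the scalings $u\mapsto t^{-\beta}u(t\,\cdot)$ permute the generalized solutions and preserve order. So they fix the minimal one, $u_0$, given by Lemma \ref{minimal}. Thus $u_0$ is a multiple of $(x_n)_+^\beta$. By (L4), $s-1<\beta<s$ and $u_0=U_0$. If a solution exists, then $u_0$ is continuous, so $\beta>0$.

(2) If a solution exists, then \eqref{picone} with $V=x_n^\alpha$ forces $\alpha=-2s$. By (L5), $\int x_n^{-2s}\varphi^2\le\int\varphi L\varphi$ for all $\varphi\in C_c^\infty(\Rp)$. But the infimum of $\int\varphi L\varphi\big/\int x_n^{-2s}\varphi^2$ over such $\varphi$ is $\Gamma(s+\frac12)^2/\pi<1$, by Bogdan and Dyda \cite{BD}.

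(3), (4) Existence follows from \eqref{U0} and Lemma \ref{exist}. Lemma \ref{large} excludes $\beta\ge s$. Lemma \ref{small}(1) with $\sigma=0$ excludes all $\beta\le0$ with $\beta<s-\frac n2$. Lemma \ref{small}(2) excludes $\beta=s-\frac n2$ when $\gamma\le-p_S$.
\end{proof}

\subsection{The criterion in cones}
For $0<a\le1$ let $\psi_a(t)=t^a/(1+t^a)$. This function is bounded, increasing and concave, and $t\psi_a'\le a\psi_a$.

\begin{proof}[Proof of Theorem \ref{T4} (1)]
\emph{Necessity.} Suppose that a solution exists. Then $u_0$ is continuous. By Lemma \ref{concave},
\[
L\psi_r(u_0)\ge r\,m\,u_0^{-\gamma_+}(1+u_0^r)^{-2},
\]
so a multiple of $\psi_r(u_0)$ satisfies \eqref{barrier}.

By the hypothesis on $m$, the function $Ct^{-\beta}u_0(t\,\cdot)$ is a supersolution, with $C$ independent of $t>0$. Using minimality for $t$ and for $1/t$, we obtain
\begin{equation}\label{homog}
u_0(tx)\asymp t^\beta u_0(x).
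\end{equation}
Continuity at the vertex gives $\beta>0$. By (L2) and \eqref{bhp},
\begin{equation}\label{Mu}
M\le C_Ru_0\quad\text{in }B_R,\quad\text{for every }R.
\end{equation}
If $\beta\ge\lambda$, then \eqref{homog} and \eqref{Mu} give $M\le Cu_0$ everywhere. This contradicts $h[u_0]=0$.

\emph{Sufficiency.} Let $A=\{\frac14\le|x|\le\frac12\}$. Choose $\eta\in C_c^\infty(B_1\setminus\overline{B_{1/8}})$ with $0\le\eta\le1$ and $\eta=1$ on $A$. By Lemma \ref{concave}, $((1+\gamma_+)\zeta)^{1/(1+\gamma_+)}$ is a supersolution of
\[
Lw=\eta\,m\,w^{-\gamma_+}\quad\text{in }\Omega.
\]
Lemma \ref{minimal} gives a bounded continuous solution $w$ of this problem. It is $s$-harmonic in $\Omega\cap B_{1/8}$, so $w\le CM$ in $B_{1/16}$ by \eqref{bhp}. Thus $w\le C\min\{1,|x|^\lambda\}$. As $0<\beta<\lambda$, the series
\[
v=\sum_{j\in\mathbb Z}w_j,\qquad w_j(x)=2^{j\beta}w(2^{-j}x),
\]
converges locally uniformly in $\R^n$, and $v\le C|x|^\beta$. Near each point of $\Omega$, all but finitely many $w_j$ are $s$-harmonic. So $v\in\X(\Omega)\cap C(\R^n)$ and $Lv=\sum Lw_j$.

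In $\Omega\cap2^jA$ we have $w_j\le v\le C2^{j\beta}$. Since $\beta-2s-\alpha=-\beta\gamma$, it follows that there
\[
Lv\ge Lw_j\ge c\,2^{j\beta(\gamma_+-\gamma)}m\,w_j^{-\gamma_+}\ge c'\,m\,v^{-\gamma},
\]
with $c'$ independent of $j$. A multiple of $v$ is thus a continuous supersolution, and Lemma \ref{minimal} gives a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} (2)]
By (1), it suffices to prove \eqref{barrier} when $\alpha>-2s$. The density condition makes every boundary point regular for the Dirichlet problem, so $M$ is continuous. It also gives $\int_{\R^n\setminus\Omega}k(x,y)\,dy\ge cd(x)^{-2s}$. For $x\in\Omega\cap B_1$ and $t=d(x)/2$, the Poisson formula in $B_t(x)$ yields
\[
M(x)=c\int_{|y-x|>t}\frac{t^{2s}M(y)\,dy}{(|y-x|^2-t^2)^s|y-x|^n}\ge c\,t^{2s}\int_{|y|>2}\frac{M(y)}{|y|^{n+2s}}\,dy\ge c\,d(x)^{2s}.
\]
Choose $a\in(0,1)$ with $2sa\le\alpha+2s$. By Lemma \ref{concave}(2), $L\psi_a(M)\ge c\,\psi_a(M)d^{-2s}$ in $\Omega$. In $\Omega\cap B_1$ this is at least $cd^{2sa-2s}\ge cd^\alpha$. So a multiple of $\psi_a(M)$ satisfies \eqref{barrier}.
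\end{proof}

\section{Classification of global solutions}
In this section $\gamma>-1$.

\begin{lemma}[Comparison]\label{compare}
Let $u$ be a generalized solution of \eqref{gen}, and let $v$ be a supersolution with $v\ge h[u]$. Then $u\le v$.
\end{lemma}
\begin{proof}
If $\gamma\ge0$, apply Lemma \ref{mp} to $w=u-v$.

Now let $q=-\gamma\in(0,1)$ and $V=v^{1-q}u^q$. Then $V\ge h[u]$. By Lemma \ref{concave},
\[
LV\ge(1-q)(u/v)^qLv\ge(1-q)mu^q=(1-q)Lu .
\]
Lemma \ref{mp}, applied to $w=(1-q)u-V$, gives $v\ge(1-q)^{1/(1-q)}u$. Next, if $v\ge cu$ with $0<c\le1$, then $Lv\ge c^qLu$. Lemma \ref{mp}, applied to $w=c^qu-v$, then gives $v\ge c^qu$. Since $c^{q^j}\to1$, iteration yields $v\ge u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Given $h$, Lemma \ref{construct} provides a generalized solution $u$ with
\[
h\le u\le\Phi(u_0,h)\le(1+\varepsilon)h+C_\varepsilon u_0\qquad\text{for every }\varepsilon>0.
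\]
Since $h[u_0]=0$, we get $h[u]=h$. Uniqueness and monotonicity follow from Lemma \ref{compare}. Any generalized solution $u$ equals $u_{h[u]}$.

(2) We may assume that $h>0$ in $\Omega$. Put $S=(u_0^{1+\gamma}+h^{1+\gamma})^{1/(1+\gamma)}$. The upper bound $u_h\le\Phi(u_0,h)$ is already known. It reads $u_h\le u_0+h$ for $\gamma\ge0$, and $u_h\le S$ for $\gamma<0$.

If $\gamma\ge0$, the convex case of Lemma \ref{concave} gives $LS\le(u_0/S)^\gamma Lu_0=mS^{-\gamma}$, and we set $w=S-u_h$. If $\gamma<0$, we set $w=u_0+h-u_h$, so that $Lw=m(u_0^{-\gamma}-u_h^{-\gamma})\le0$. In both cases $Lw\le0$ where $w>0$, and $w\le u_0=u_0-h[u_0]$. By Lemma \ref{mp}, $w\le0$.

(3) By (2), $u_h$ is continuous on $\R^n$ if and only if $u_0$ and $h$ both are. It remains to show that any two nonzero continuous $h_1,h_2\in\Hc(\Omega)$ are proportional. By (L2), $h_i=H_{\Omega\cap B_R}h_i$. Letting $R\to\infty$ in (L3), we get
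\[
\sup_\Omega h_1/h_2\le C(n,s)\inf_\Omega h_1/h_2 .
\]
Let $a=\inf_\Omega h_1/h_2$. The same inequality, with $h_1-ah_2$ in place of $h_1$, gives $h_1=ah_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} (3)]
By \eqref{Mu}, $M$ is continuous. So the solutions are the $u_{KM}$, by the proof of Theorem \ref{T3} (3). The limit follows from Theorem \ref{T3} (2), \eqref{homog} and $\beta<\lambda$.
\end{proof}

\section{Further properties in the half space}
\begin{proof}[Proof of Theorem \ref{T2} (1)]
Let $M=(x_n)_+^s$. By Theorem \ref{T4} (3), the solutions are the functions $U_K=u_{KM}$, $K\ge0$, and $U_0$ is given by \eqref{U0}. Theorem \ref{T3} (2) gives the two bounds. They show that $U_K(x)/x_n^s\to K$ as $x_n\to\infty$, uniformly in the other variables. A tangential translate of $U_K$ is a solution with the same limit, so it equals $U_K$. Hence $U_K=U_K(x_n)$. In the same way,
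\[
a^{-\beta}U_K(at)=U_{a^{s-\beta}K}(t)\qquad\text{for }a>0.
\]
For $b\ge1$, the function $bU_K$ is a supersolution lying above $bKM$. So $U_K\le U_{bK}\le bU_K$ by Lemma \ref{compare}. Taking $b=a^{s-\beta}$, we find
\[
a^\beta U_K(t)\le U_K(at)\le a^sU_K(t)\qquad\text{for }a\ge1 .
\]
These are the two monotonicity statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (2)]
The range $s-1<\beta<s$ was found in the proof of Theorem \ref{T1}. By the Martin representation (\cite[Theorem 3]{BKK} and its converse), $\Hc(\Rp)$ consists exactly of the functions
\[
h(x)=(x_n)_+^s\Big(K+\int_{\partial\Rp}\frac{d\omega(z)}{|x-z|^n}\Big),
\]
with $(K,\omega)$ as in the statement and uniquely determined by $h$. Now apply Theorem \ref{T3} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (3)]
In dimension two, $p_S=\frac{1+s}{1-s}$ and $s-\frac n2=s-1$. So Theorem \ref{T1} (3) gives a solution in $\R^2_+$. Extended as a constant in the remaining variables, it solves \eqref{main}. A solution depending on $x_n$ only would solve \eqref{main} with $n=1$. This is excluded by Theorem \ref{T1} (3) and (4), since $\beta<\min\{0,s-\frac12\}$.
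\end{proof}

\end{document}
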